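# The Kaad–Senior twisted spectral triple without Clebsch–Gordan estimates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaad and Senior constructed a Lipschitz regular twisted spectral triple for quantum $SU(2)$, computed its zeta function, and showed that its local Hochschild cocycles are coboundaries. We give a short proof of all these results. We grade the spinor space by the lattice points of a quadrant, so that the Dirac operator is a multiple of a unitary on each piece. Lipschitz regularity then follows from the triangle inequality, with no estimate of Clebsch–Gordan coefficients. Summability and the zeta function are read off from the Hilbert series of the grading.

## 1. Setting and statement

Fix $0<q<1$, and put $\kappa=q^{-1}-q$ and $[t]=(q^{-t}-q^t)/\kappa$. The algebra $\mathcal A=\mathcal O(SU_q(2))$ acts by bounded left multiplications on the GNS space $\mathcal H_h\supset\mathcal A$ of the Haar state. We use three textbook facts [5, Chapters 3–4], in the conventions of [1].

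**Peter–Weyl basis.** We have $\mathcal A=\bigoplus_{l\in\frac12\mathbb N_0}\mathcal A_l$, where $\mathcal A_l$ is spanned by the $\xi^l_{mn}$ with $m,n\in\{-l,-l+1,\dots,l\}$. These vectors form an orthonormal basis of $\mathcal H_h$. The generators of $U_q(\mathfrak{su}_2)$ act by
$$
\begin{gathered}
K\xi^l_{mn}=q^{-n}\xi^l_{mn},\\
E\xi^l_{mn}=\sqrt{[l+n][l-n+1]}\;\xi^l_{m,n-1},\qquad
F\xi^l_{mn}=\sqrt{[l-n][l+n+1]}\;\xi^l_{m,n+1}.
\end{gathered}\tag{1}
$$
The Casimir $C_q$ acts on $\mathcal A_l$ as $[l+\frac12]^2$.

**Leibniz rule.** The map $K$ is an algebra automorphism, and
$$
T(xy)=T(x)K^{-1}(y)+K(x)T(y)\qquad(T=E,F).\tag{2}
$$

**Fusion rule.** With $\mathcal A_l=0$ for $l<0$,
$$
\mathcal A_p\,\mathcal A_l\subset \mathcal A_{l-p}\oplus\mathcal A_{l-p+1}\oplus\dots\oplus\mathcal A_{l+p}.\tag{3}
$$

### The triple

Let $\theta=K^2$, the automorphism called $\sigma_L$ in [1], and write $[T,x]_\theta=Tx-\theta(x)T$. Let $\mathcal A$ act diagonally on $\mathcal H=\mathcal H_h\oplus\mathcal H_h$. On the domain $\mathcal A\oplus\mathcal A$ define
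$$
\Delta=\begin{pmatrix}q^{-1/2}K&0\\0&q^{1/2}K\end{pmatrix},\qquad
D=\begin{pmatrix}(1-q^{-1}K^2)/\kappa&q^{1/2}EK\\ q^{-1/2}FK&(qK^2-1)/\kappa\end{pmatrix}.
$$
For $\nu\in\frac12\mathbb Z$, let $\mathcal H^{\nu}$ be the eigenspace of $\overline\Delta$ with eigenvalue $q^\nu$. Let $\mathcal M$ be the von Neumann algebra of bounded operators preserving every $\mathcal H^\nu$, with the semifinite trace
$$\Psi(T)=\sum_\nu q^\nu\operatorname{Tr}(T|_{\mathcal H^\nu}).$$
With $e_{ij}$ the $2\times2$ matrix units, put
$$
\begin{aligned}
\partial_1&=FK,&\partial_2&=\theta-1,&\partial_3&=EK,\\
M_1&=q^{-1/2}e_{21},& M_2&=(e_{22}-e_{11})/\kappa,& M_3&=q^{1/2}e_{12}.
\end{aligned}
$$

### The cochains

Let $\alpha$ be an automorphism of $\mathcal A$ of the form $\xi^l_{mn}\mapsto\lambda^m\mu^n\xi^l_{mn}$, where $\lambda,\mu\in\mathbb C^\times$ have fixed square roots. Let $\tau$ be a linear functional on $\mathcal A$ with
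$$\tau(xy)=\tau(\alpha(y)x),\qquad \tau\circ\theta=\tau .$$
(The first condition is the usual twisted trace identity. It is misprinted in the arXiv version of [1].)

Fix an odd $N\geq 1$ and put $\sigma=\alpha\theta^{-N}$. The $\sigma$-twisted Hochschild cochains are the multilinear functionals that are unchanged when $\sigma$ is applied to all arguments. The coboundary into degree $N$ is
$$
\begin{aligned}
b\psi(x_0,\dots,x_N)={}&\sum_{k=0}^{N-1}(-1)^k\psi(x_0,\dots,x_kx_{k+1},\dots,x_N)\\
&+(-1)^N\psi(\sigma(x_N)x_0,x_1,\dots,x_{N-1}).
\end{aligned}
$$
Define $\varphi$, and $\varphi_w$ for each word $w\in\{1,2,3\}^N$, by
$$
\begin{aligned}
\varphi(x_0,\dots,x_N)&=(\tau\otimes\operatorname{Tr})\big(x_0[D,\theta^{-1}x_1]_\theta\cdots[D,\theta^{-N}x_N]_\theta\big),\\
\varphi_w(x_0,\dots,x_N)&=\tau\big(x_0\,\partial_{w_1}(\theta^{-1}x_1)\cdots\partial_{w_N}(\theta^{-N}x_N)\big).
\end{aligned}
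$$
The first formula makes sense by part (b) below. Call $w$ *balanced* if it has as many 1's as 3's.

### The theorem

Kaad and Senior state their result as a sequence of lemmas and propositions [1, Lemmas 3.1–3.3 and 3.5, Propositions 4.1 and 5.2]. We prove them together.

**Theorem.**

**(a)** $D$ is essentially selfadjoint, commutes with $\Delta$, and satisfies $D^2=C_q\Delta^2$. Its closure $D_q$ is invertible and affiliated with $\mathcal M$. The resolvent of $D_q$ is not a compact operator on $\mathcal H$, and $\mathcal A\not\subset\mathcal M$.

**(b)** For every $x\in\mathcal A$, the twisted commutator $[D_q,x]_\theta$ extends to the bounded operator $\sum_{k=1}^3\partial_k(x)M_k$.

**(c)** For every $x\in\mathcal A$, the twisted commutator $[|D_q|,x]_\theta$ extends to a bounded operator.

**(d)** For real $t$, we have $\Psi((1+D_q^2)^{-t/2})<\infty$ exactly when $t>\frac12$. In particular $(i+D_q)^{-1}$ is $\Psi$-trace class, and hence $\Psi$-compact. The function $\zeta_q(z)=\Psi(|D_q|^{-z})$ is holomorphic for $\operatorname{Re}z>\frac12$ and extends meromorphically to $\mathbb C$ by
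$$
\zeta_q(z)=\kappa^z\sum_{r=0}^\infty\binom{z+r-1}{r}
\frac{(q^{z+r-1/2}+q^{r+1/2})(1-q^{z+2r})}{(1-q^{z+r-1/2})^2(1-q^{r+1/2})^2}.
$$
Its poles are exactly the points of $\frac12-\mathbb N_0+\frac{2\pi i}{\log q}\mathbb Z$, and each has order two.

**(e)** The functional $\varphi$, and each $\varphi_w$ with $w$ balanced, is a $\sigma$-twisted Hochschild coboundary.

For $N=3$ the balanced words include the six permutations of $123$, so (e) contains [1, Proposition 5.2].

## 2. Earlier proofs and what is new

The theorem is due to Kaad and Senior [1]. The case $N\neq3$ of (e) is stated there without proof, in Remark 5.3.

The delicate analytic step is Lipschitz regularity, part (c). The proof in [1] reduces to two generators and expands their action in the Peter–Weyl basis. It quotes bounds for four families of coefficients, including a decay bound $O(q^{l+n})$, and estimates the raising and lowering parts separately. The bounds come from the quantum Clebsch–Gordan coefficients and are not proved in [1].

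Matassa [6, Lemma 7] proves a further regularity estimate from the same bounds. Matassa and Yuncken [7] give a general route to regularity through a pseudodifferential calculus, which takes elliptic estimates as input. Kaad and Kyed [2] prove selfadjointness and twisted commutator bounds for a two-parameter family containing $D_q$. I know of no earlier proof of (c) that avoids the coefficient bounds.

There are two new simplifications here.

1. **Part (c) is deduced from part (b).** The deduction is one use of the triangle inequality. It needs no coefficient formula or bound, no reduction to generators, and not even the values of the eigenvalues of $D$. It also gives the explicit estimate (8). The decay bound used in the earlier proofs becomes a corollary, as does Matassa's estimate (Section 7).

2. **One grading gives both (a) and (d).** In our coordinates the spectral sum runs over a quadrant, and its generating function comes from a product of two geometric series. This replaces the separate trace-class estimate of [1], and also its nested summation with $q$-integers in the complex base $q^{(1-z)/2}$.

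The remaining ideas are known. Part (b) is the Leibniz rule, as in [1]. Continuation by the binomial series goes back to Ueno and Nishizawa [8] and is also used in [1, 4]. Part (e) rests on the observation of [1] that $\partial_2$ is inner. We prove it for all odd $N$ with one telescoping identity, a variant of the computation in [3, Lemma 3.1]. No result of these papers is assumed.

## 3. The grading: proof of (a)

For $(u,v)\in\mathbb N_0^2\setminus\{(0,0)\}$, put $l=(u+v-1)/2$. Let $\mathcal H_{uv}$ be spanned by the vectors
$$
e^+_m=\big(\xi^l_{m,(u-v-1)/2},\,0\big),\qquad e^-_m=\big(0,\,\xi^l_{m,(u-v+1)/2}\big)\qquad(m=-l,\dots,l),
$$
where $e_m^+$ is omitted if $u=0$ and $e^-_m$ is omitted if $v=0$. Every Peter–Weyl basis vector of $\mathcal A\oplus\mathcal A$ occurs exactly once. So $\mathcal A\oplus\mathcal A$ is the algebraic orthogonal sum of the $\mathcal H_{uv}$, and
$$
\dim\mathcal H_{uv}=(u+v)(\mathbf 1_{u>0}+\mathbf 1_{v>0}).\tag{4}
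$$

By (1), $\Delta$ acts on $\mathcal H_{uv}$ as $q^{(v-u)/2}$, and $D$ acts on each pair $e_m^+,e_m^-$ by the matrix
$$
q^{(v-u)/2}\begin{pmatrix}[\frac{v-u}2]&\sqrt{[u][v]}\\[2pt] \sqrt{[u][v]}&-[\frac{v-u}2]\end{pmatrix}.
$$
When $uv=0$ the matrix is diagonal, and we keep only the entry of the vector that is present. Expanding the definition of $[t]$ gives $[\frac{v-u}2]^2+[u][v]=[\frac{u+v}2]^2$. Therefore
$$
D|_{\mathcal H_{uv}}=s_{uv}\cdot(\text{a selfadjoint unitary}),\qquad
s_{uv}=q^{(v-u)/2}\Big[\frac{u+v}2\Big]=\frac{q^{-u}(1-q^{u+v})}{\kappa}.\tag{5}
$$
Since $u+v\ge1$,
$$
(1-q)q^{-u}\le\kappa s_{uv}\le q^{-u}.\tag{6}
$$

Thus $D$ is a direct sum of Hermitian matrices, each acting inside an eigenspace of $\Delta$. It is therefore essentially selfadjoint and commutes with $\Delta$, and its spectral projections lie in $\mathcal M$. Formula (5) gives $D^2=C_q\Delta^2$.

By (6), $D_q$ has a bounded inverse. The inverse is not compact, because $s_{0v}\le1/\kappa$ for all $v$. Finally, $x=\xi^l_{mn}$ satisfies $\Delta x=q^{-n}x\Delta$. It is a nonzero operator mapping $\mathcal H^\nu$ into $\mathcal H^{\nu-n}$, so $x\notin\mathcal M$ when $n\ne0$. ∎

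## 4. Commutators: proof of (b) and (c)

By (2) and the multiplicativity of $K$,
$$
\partial_k(xy)=\partial_k(x)\,y+\theta(x)\,\partial_k(y)\qquad(k=1,2,3).\tag{7}
$$
In other words, $[\partial_k,x]_\theta$ is multiplication by $\partial_k(x)$. Also $[K^2,x]_\theta=0$. The operator $D-\sum_k\partial_kM_k$ is $K^2$ times a constant diagonal matrix. Hence $[D,x]_\theta=\sum_k\partial_k(x)M_k$ on $\mathcal A\oplus\mathcal A$.

Taking limits in the graph norm shows that $x$ preserves $\operatorname{Dom}D_q$ and that the identity holds there. This proves (b).

The following lemma replaces all the coefficient estimates.

**Lemma.** Let $V=\bigoplus_{g\in\mathbb Z^2}V_g$ be an algebraic orthogonal sum of finite-dimensional Hilbert spaces. Suppose that $D$ acts on each $V_g$ as a scalar $s_g\ge0$ times a selfadjoint unitary. Let $x$ be an operator on $V$ with $xV_g\subset\bigoplus_{\gamma\in\Gamma}V_{g+\gamma}$ for all $g$, where $\Gamma\subset\mathbb Z^2$ is finite. Then for every $\eta>0$,
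$$
\big\||D|x-\eta x|D|\big\|\le\#\Gamma\cdot\|Dx-\eta xD\|.
$$

*Proof.* Put $B=Dx-\eta xD$ and $B'=|D|x-\eta x|D|$. Let $P_g$ be the projection onto $V_g$, and let $y=P_{g'}xP_g$. Multiplication by a unitary preserves the norm, so $\|Dy\|=s_{g'}\|y\|$ and $\|yD\|=s_g\|y\|$. Hence
$$
\|P_{g'}B'P_g\|=|s_{g'}-\eta s_g|\,\|y\|=\big|\,\|Dy\|-\|\eta yD\|\,\big|\le\|Dy-\eta yD\|=\|P_{g'}BP_g\|\le\|B\|.
$$
For fixed $\gamma$, the blocks $P_{g+\gamma}B'P_g$ have mutually orthogonal domains and mutually orthogonal ranges. Their sum over $g$ therefore has norm at most $\|B\|$. Summing over $\gamma\in\Gamma$ gives $B'$. ∎

To prove (c), we may take $x=\xi^p_{mn}$ by linearity. Then $\theta(x)=\eta x$ with $\eta=q^{-2n}>0$. Set $\mathcal H_{uv}=0$ at the points of $\mathbb Z^2$ where it has not been defined.

Multiplication by $x$ changes the exponent $(v-u)/2$ of $\Delta$ by $-n$. By (3), it changes $l=(u+v-1)/2$ by amounts $r\in\{-p,\dots,p\}$. So the Lemma applies to the spaces $\mathcal H_{uv}$ with
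$$\Gamma=\{(r+n,\,r-n):r=-p,\dots,p\}.$$
It gives
$$
\big\|[|D_q|,x]_\theta\big\|\le(2p+1)\,\big\|[D_q,x]_\theta\big\|\tag{8}
$$
on $\mathcal A\oplus\mathcal A$, which is a core for $|D_q|$. The right side is finite by (b). ∎

## 5. The zeta function: proof of (d)

By (4), the Hilbert series of the grading is, for $|X|,|Y|<1$,
$$
G(X,Y)=\sum_{u,v}\dim\mathcal H_{uv}\,X^uY^v=(X+Y)\sum_{u,v\ge0}(u+v+1)X^uY^v=\frac{(X+Y)(1-XY)}{(1-X)^2(1-Y)^2}.
$$
For the last step, differentiate $\sum t^{u+v+1}X^uY^v=t/((1-tX)(1-tY))$ at $t=1$.

By the definition of $\Psi$,
$$
\Psi(|D_q|^{-z})=\sum_{u,v}\dim\mathcal H_{uv}\;q^{(v-u)/2}s_{uv}^{-z}.\tag{9}
$$
By (6), the absolute values of these terms are comparable to the terms of the series $G(q^{\operatorname{Re}z-1/2},q^{1/2})$. So (9) converges absolutely exactly when $\operatorname{Re}z>\frac12$. Since $D_q$ is invertible, $|D_q|$ and $(1+D_q^2)^{1/2}$ are comparable. This proves the summability assertions.

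Put $c_r(z)=\binom{z+r-1}r=z(z+1)\cdots(z+r-1)/r!$. By (5) and the binomial series,
$$
q^{(v-u)/2}s_{uv}^{-z}=\kappa^z\sum_{r\ge0}c_r(z)\,(q^{z+r-1/2})^u\,(q^{r+1/2})^v .
$$
For $|z|\le R$ we have $|c_r(z)|\le c_r(R)$, and $\sum_rc_r(R)q^r=(1-q)^{-R}$. Because $u+v\geq1$, this bound lets us interchange the sums in (9) when $\operatorname{Re}z>\frac12$. We obtain
$$
\zeta_q(z)=\kappa^z\sum_{r\ge0}c_r(z)\,G(q^{z+r-1/2},\,q^{r+1/2}),\tag{10}
$$
which is the stated formula.

On $|z|\le R$ and for large $r$, the factor $G$ in (10) is holomorphic and uniformly $O(q^r)$. The same bound on $c_r$ then shows that a tail of (10) converges uniformly there. So (10) is meromorphic on $\mathbb C$.

The $r$-th term can be singular only at the zeros of $1-q^{z+r-1/2}$. These zeros are simple and form the set $\frac12-r+\frac{2\pi i}{\log q}\mathbb Z$. The sets for different $r$ are disjoint. At such a point the numerator of $G$ equals $1-q^{2r+1}\ne0$, and $c_r(z)\neq0$ because $z$ is not an integer. Each such point is therefore a pole of order exactly two. ∎

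## 6. The cochains: proof of (e)

By (b),
$$\varphi=\sum_w\operatorname{Tr}(M_{w_1}\cdots M_{w_N})\,\varphi_w .$$
Conjugation by $\operatorname{diag}(2,1)$ multiplies $M_1,M_2,M_3$ by $\frac12,1,2$, so only balanced words contribute. It therefore suffices to treat $\varphi_w$ for a balanced word $w$. Since $N$ is odd, $w_j=2$ for some $j$.

Let $\varepsilon_1,\dots,\varepsilon_{N-1}$ be the list $\partial_{w_1}\theta^{-1},\dots,\partial_{w_N}\theta^{-N}$ with its $j$-th entry deleted, and set
$$
\psi(x_0,\dots,x_{N-1})=\tau\big(x_0\,\varepsilon_1(x_1)\cdots\varepsilon_{N-1}(x_{N-1})\big).
$$

*The functional $\psi$ is $\sigma$-invariant.* Taking $x=1$ in the twisted trace identity gives $\tau\alpha=\tau$, so $\tau\sigma=\tau$. By (1), $\sigma$ commutes with $\theta$, and conjugation by $\sigma$ multiplies $\partial_1,\partial_2,\partial_3$ by $\mu q^{2N},1,(\mu q^{2N})^{-1}$. These factors cancel because $w$ is balanced.

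*Its coboundary is $\pm\varphi_w$.* By (7),
$$\varepsilon_k(xy)=L_k(x)\varepsilon_k(y)+\varepsilon_k(x)R_k(y),$$
where $(L_k,R_k)$ is $(\theta^{1-k},\theta^{-k})$ for $k<j$ and $(\theta^{-k},\theta^{-k-1})$ for $k\ge j$. Put $R_0=\mathrm{id}$ and $L_N=\theta^{-N}$. For $1\le k\le N$ define
$$
T_k(y)=\tau\big(x_0\,\varepsilon_1(x_1)\cdots\varepsilon_{k-1}(x_{k-1})\;y\;\varepsilon_k(x_{k+1})\cdots\varepsilon_{N-1}(x_N)\big).
$$
Apart from its sign, the $k$-th term of $b\psi$ is $T_k(L_kx_k)+T_{k+1}(R_kx_{k+1})$ for $0<k<N$. The term $k=0$ is $T_1(R_0x_1)$. The term $k=N$ is $T_N(L_Nx_N)$, by the twisted trace identity. Thus
$$
b\psi(x_0,\dots,x_N)=\sum_{k=1}^N(-1)^{k-1}\,T_k\big((R_{k-1}-L_k)x_k\big).
$$
Now $R_{k-1}=L_k$ for $k\ne j$, while $R_{j-1}-L_j=\theta^{1-j}-\theta^{-j}=\partial_2\theta^{-j}$. Hence $b\psi=(-1)^{j-1}\varphi_w$. This completes the proof of the Theorem. ∎

## 7. By-products

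**The decay bound.** Let $x=\xi^{1/2}_{\pm1/2,-1/2}$. Up to scalars, these are the two generators used in [1]. Here $\eta=q$, and the block $y$ of $x$ that raises $l$ maps $\mathcal H_{uv}$ to $\mathcal H_{u,v+1}$. Since $s_{u,v+1}-qs_{uv}=(1-q)q^{-u}/\kappa$, the proof of the Lemma gives
$$\|y\|\le\frac{\kappa}{1-q}\,\big\|[D_q,x]_\theta\big\|\,q^u .$$
The vector $(\xi^l_{mn},0)$ has $u=l+n+1$. So this is the bound $O(q^{l+n})$ that [1] and [6] take as input.

**Matassa's estimate** [6, Lemma 7]. For all real $t$ and all $x\in\mathcal A$, the operator $|D_q|\,[|D_q|^t,x]_{\theta^t}\,|D_q|^{-t}$ is bounded.

To see this, take $x=\xi^p_{mn}$ and use the notation of Section 4. The blocks of the operator are $s_{g'}(\rho^t-\eta^t)y$, where $g'\in g+\Gamma$ and $\rho=s_{g'}/s_g$. By (6), $\rho$ stays in a compact subset of $(0,\infty)$. The mean value theorem gives
$$s_{g'}|\rho^t-\eta^t|\le Cs_g|\rho-\eta|=C|s_{g'}-\eta s_g|,$$
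with $C$ independent of $g$. The proof of the Lemma now applies unchanged.

**Other traces** [1, Remark 4.2]. Replace the weight $q^\nu$ in $\Psi$ by $q^{\beta\nu}$, with $\beta>0$. The comparison series for (9) becomes $G(q^{\operatorname{Re}z-\beta/2},q^{\beta/2})$, so the spectral dimension is $\beta/2$.
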